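\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\Lf}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Reconstructing global fields from special values]{Reconstructing global fields from special values of Dirichlet $L$-series}
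\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two global fields are isomorphic as soon as an isomorphism between their groups of Dirichlet characters preserves the special value of the $L$-series at one point. For function fields the point is arbitrary. For number fields it can be any point on the critical line or outside the open critical strip, and any point at all under the Lindel\"of hypothesis. At a negative integer, finitely many special values determine a number field.
\end{abstract}

\maketitle

\section{Introduction}

Neither the zeta function nor the abelianized Galois group suffices to identify a global field, as examples of Ga{\ss}mann \cite{Ga} and Onabe \cite{On} show. The absolute Galois group does, by the theorems of Neukirch and Uchida (\cite[Ch.~XII]{NSW}, \cite{U}). Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS} found that the two weak invariants can be combined into a complete one. Two global fields are isomorphic once there is an isomorphism $\chi\mapsto\chi'$ between their groups of Dirichlet characters with $L(\chi,s)=L(\chi',s)$ for all $\chi$ and all $s$.

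In this paper, we replace ``all $s$'' by a single point $s_0$. It is enough that the special values $L^*(\chi,s_0)$ and $L^*(\chi',s_0)$, that is, the leading coefficients at $s_0$, agree for all $\chi$ (Theorem~\ref{main}). For function fields, $s_0$ is arbitrary. For number fields, the result is unconditional if $\re s_0\le0$, $\re s_0=\frac12$ or $\re s_0\ge 1$, which includes all integers and the central point. It is also unconditional near the edges of the critical strip. In the rest of the strip our proof needs the Lindel\"of hypothesis. Off the critical line, absolute values suffice: for instance, the character group together with the function $\chi\mapsto|L^*(\chi,1)|$ determines the field. The group structure matters, since one special value does not determine one $L$-series: the characters of $\Q(\sqrt{-2})$, $\Q(\sqrt{-7})$ and $\Q(\sqrt{-11})$ all have $L(\chi,0)=1$.

An abstract isomorphism of character groups comes with no bound for the conductor of $\chi'$ in terms of that of $\chi$. So we cannot average over characters ordered by conductor. The isomorphism does respect $\Z_\ell$-extensions, however, and there the order of a character controls its conductor. We twist by such characters, and let the twist take over the role of the variable $s$. For number fields and negative integers $s_0$, this leads to a stronger result, in which the isomorphism of character groups disappears: the special values of the finitely many powers of one suitable character determine the field (Theorem~\ref{finite}).

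The theorem of \cite{CdSLMS} originates in \cite{CM} and \cite{Cor}, and has been refined in several ways. For number fields, one well-chosen $L$-series suffices \cite[Theorem~10.1]{CdSLMS}; see \cite{So} for generalizations. Smit \cite{Sm} matched isomorphisms of number fields with $L$-series preserving isomorphisms on characters of a given prime order. Zheng \cite{Zh} reconstructs a number field functorially from the Euler factors at a set of primes of density one. Booher and Voloch \cite{BV1,BV2} recover curves from restricted families of characters. These results all take Dirichlet series or their Euler factors as input. Our averaging over characters of prime power conductor follows Rohrlich \cite{Ro}, and Luo and Ramakrishnan \cite{LR}, who determine a modular form from twisted central values. In their setting the base field and the twists are known in advance. Approximation in the mean by finite Euler products is a classical idea of Bohr.

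Section~\ref{prelim} collects the tools, and Section~\ref{mainsec} states the theorem. Function fields are treated in Section~\ref{ff}, and number fields in Sections~\ref{aux}--\ref{finsec}. The last section describes what remains open.

\section{Preliminaries}\label{prelim}

For a global field $\K$, let $X_\K$ be the group of continuous characters of $\Gab_\K$. Primes are non-archimedean places, and $N\fp$ is the size of the residue field. The conductor of $\chi\in X_\K$ is $\ff_\chi=\prod\fp^{a_\fp(\chi)}$. We put $\chi(\fp)=\chi(\Frob_\fp)$ if $\fp\nmid\ff_\chi$ and $\chi(\fp)=0$ otherwise, and extend multiplicatively. The $L$-series $L(\chi)$ is the meromorphic function
\[
L(\chi,s)=\prod_\fp(1-\chi(\fp)N\fp^{-s})^{-1}.
\]
Its \emph{special value} $L^*(\chi,s_0)$ is the first non-zero coefficient of its Laurent expansion in $s-s_0$.

Maps between profinite groups are always continuous. An isomorphism $\psi\colon\Gab_\K\cong\Gab_\Lf$ amounts to an isomorphism $X_\K\cong X_\Lf$, which we write as $\chi\mapsto\chi'=\chi\circ\psi^{-1}$. Following \cite{CdSLMS}, we call $\psi$ an \emph{$L$-isomorphism} if $L(\chi)=L(\chi')$ for all $\chi$. We put $\overline\psi(x)=\psi(x)^{-1}$; this isomorphism corresponds to $\chi\mapsto\overline{\chi'}$.

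\begin{theorem}[{\cite[Theorems 3.1 and 10.1]{CdSLMS}}]\label{known}\mbox{}
\begin{enumerate}
\item[(a)] Global fields that admit an $L$-isomorphism are isomorphic.
\item[(b)] Every number field $\K$ has a character of order $3$ whose $L$-series is not the $L$-series of a character of any number field $\Lf\not\cong\K$.
\end{enumerate}
\end{theorem}

We call a character as in \textup{(b)} \emph{distinguishing}.

\begin{lemma}\label{type}
If $\K$ is a function field of characteristic $p$ and $\ell\neq p$ is prime, then the only $\Z_\ell$-extension of $\K$ is the constant one. A function field and a number field never have isomorphic abelianized Galois groups.
\end{lemma}

\begin{proof}
By class field theory, $\Gab_\K$ is the product of $\widehat\Z$ and a group that contains $(\prod_\fp\mathcal O_\fp^*)/\mathbb F_q^*$ with finite index. The $\ell$-part of $\mathcal O_\fp^*$ is finite, which gives the first claim. Its $p$-part is an infinite product of copies of $\Z_p$, so $\mathrm{Hom}(\Gab_\K,\Z_p)$ has infinite rank. For a number field this rank is finite.
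\end{proof}

In the rest of this section, $\K$ is a number field of degree $n$. We write $\log L(\chi,s)=\sum_M\lambda_\chi(M)M^{-s}$, where $M$ runs over the prime powers.

\begin{lemma}\label{cheb}
Let $\chi$ and $\chi'$ be characters of two number fields. If $\lambda_\chi(p)=\lambda_{\chi'}(p)$ for a set of primes $p$ of density one, then the representations of $G_\Q$ induced by $\chi$ and $\chi'$ are isomorphic, and $L(\chi)=L(\chi')$.
\end{lemma}

\begin{proof}
The series $L(\chi)$ is the Artin $L$-series of the induced representation, and $\lambda_\chi(p)$ is its trace of Frobenius at an unramified $p$. Apply Chebotarev's theorem.
\end{proof}

Taking leading coefficients in the functional equation gives
\begin{equation}\label{FE}
L^*(\chi,s_0)=\pm W(\chi)\,B(\chi,s_0)\,\overline{L^*(\chi,1-\bar s_0)}.
\end{equation}
Here $B(\chi,s_0)$ is $N\ff_\chi^{1/2-s_0}$ times a non-zero number that depends only on $\K$, $s_0$ and the set of real places where $\chi$ ramifies. The root number satisfies $|W(\chi)|=1$ and $W(\bar\chi)=W(\chi)^{-1}$. It is a product of local factors $W_v(\chi)$, equal to $1$ where the local component of $\chi$ is trivial. If $d_\fp$ is the exponent of $\fp$ in the different, then (\cite[\S1]{Ta}, \cite[Lemme~4.16]{De})
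\begin{align}
&W_\fp(\alpha\beta)=\alpha(\fp)^{a_\fp(\beta)+d_\fp}\,W_\fp(\beta)&&\text{if }a_\fp(\alpha)=0,\label{tw1}\\
&W_\fp(\alpha\beta)/W_\fp(\beta)\text{ is a value of }\alpha&&\text{if }2a_\fp(\alpha)\le a_\fp(\beta).\label{tw2}
\end{align}

Let $\Gamma_\K$ be the Galois group of the compositum of all $\Z_2$-extensions of $\K$. It is a free $\Z_2$-module of finite positive rank, and only the primes above $2$ ramify in it \cite[Ch.~13]{Wa}. We call these primes \emph{even}, and integral ideals prime to $2$ \emph{odd}. Let $[\fa]\in\Gamma_\K$ be the Artin symbol of an odd ideal. The cyclotomic character induces a homomorphism
\[
\nu_\K\colon\Gamma_\K\to\Z_2^*/\{\pm1\}\cong\Z_2,\qquad \nu_\K([\fa])=N\fa .
\]
Let $D_\K\subset X_\K$ be the character group of $\Gamma_\K$. The \emph{upper density} of $S\subset D_\K$ is
\[
\limsup_{m\to\infty}\ \#(S\cap D_\K[2^m])/\#D_\K[2^m].
\]
``Almost all $\omega$'' means all $\omega\in D_\K$ outside a set of upper density zero. Every isomorphism $\Gab_\K\cong\Gab_\Lf$ induces an isomorphism $\Gamma_\K\cong\Gamma_\Lf$. The dual of any isomorphism $\Gamma_\K\cong\Gamma_\Lf$ preserves upper densities.

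\begin{lemma}\label{tower}\mbox{}
\begin{enumerate}
\item[(a)] If $[\fa]\equiv[\fb]$ modulo $\Gamma_\K^{2^m}$, then $N\fa\equiv\pm N\fb \pmod{2^m}$. In particular, $[\fa]$ determines $N\fa$.
\item[(b)] If $\omega\in D_\K[2^m]$, then $N\ff_\omega\le2^{n(m+2)}$.
\item[(c)] For fixed $i$, almost all $\omega$ satisfy $a_\fp(\omega)>i$ at every even prime $\fp$.
\item[(d)] Fix $\chi\in X_\K$ and $\eta\in D_\K$. For almost all $\omega$, we have $B(\chi\eta\omega,s_0)=B(\chi\omega,s_0)$, and $W(\chi\eta\omega)/W(\chi\omega)$ is a value of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $\nu_\K$. Let $U^i_\fp$ denote the higher unit groups. If $\fp$ is even with absolute ramification index $e$, then $U_\fp^{e(m+2)}$ consists of $2^m$-th powers. This gives (b). Since $\nu_\K$ has infinite image on $U^i_\fp$, the image of $U_\fp^i$ in $\Gamma_\K$ contains an element $\gamma$ of infinite order. Almost all $\omega$ have $\omega(\gamma)\ne1$, which gives (c). By (c), the conductors of $\chi\eta\omega$ and $\chi\omega$ agree for almost all $\omega$. The rest of (d) follows from \eqref{tw1} at the odd primes and \eqref{tw2} at the even ones.
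\end{proof}

\section{The main theorem}\label{mainsec}

\begin{definition}
Every $s_0\in\C$ is \emph{admissible} for a global function field. A point $s_0$ is \emph{admissible} for a number field $\K$ of degree $n$ in each of the following cases:
\begin{itemize}
\item $\re s_0<\frac1{n+1}$, or $\re s_0=\frac12$, or $\re s_0>\frac n{n+1}$;
\item $s_0$ is arbitrary and $\K$ satisfies the Lindel\"of hypothesis: for every $\eps>0$, we have $L(\chi,\frac12+it)\ll_{\K,\eps}(N\ff_\chi(2+|t|))^\eps$ for all $\chi\in X_\K$ and $t\in\mathbb R$.
\end{itemize}
\end{definition}

The Lindel\"of hypothesis is a consequence of the generalized Riemann hypothesis \cite[Ch.~5]{IK}.

\begin{theorem}\label{main}
Let $s_0$ be admissible for the global fields $\K$ and $\Lf$. Then these three conditions are equivalent:
\begin{enumerate}
\item[(i)] Some isomorphism $\psi\colon\Gab_\K\cong\Gab_\Lf$ satisfies
\begin{equation}\label{val}
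L^*(\chi,s_0)=L^*(\chi',s_0)\quad\text{for all }\chi\in X_\K.
\end{equation}
\item[(ii)] There is an $L$-isomorphism $\Gab_\K\cong\Gab_\Lf$.
\item[(iii)] $\K\cong\Lf$.
\end{enumerate}
If $\K$ is a function field or $\re s_0\ne\frac12$, then moreover every $\psi$ that satisfies \eqref{val} is itself an $L$-isomorphism. In the same cases, if $\psi$ merely satisfies
\begin{equation}\label{abs}
|L^*(\chi,s_0)|=|L^*(\chi',s_0)|\quad\text{for all }\chi\in X_\K,
\end{equation}
then $\psi$ or $\overline\psi$ is an $L$-isomorphism, and $\K\cong\Lf$.
\end{theorem}

We call $\psi$ a \emph{value isomorphism} if it satisfies \eqref{val}. The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear, and (ii) $\Rightarrow$ (iii) is Theorem~\ref{known}(a). By Lemma~\ref{type}, we may assume that both fields are function fields or both are number fields. The remaining assertions are proved in Proposition~\ref{ffprop} for function fields, in Corollary~\ref{offcor} for number fields with $\re s_0\neq\frac12$, and in Proposition~\ref{online} for number fields with $\re s_0=\frac12$.

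\section{Reconstruction of global function fields}\label{ff}

\begin{proposition}\label{ffprop}
Let $\K$ and $\Lf$ be function fields and $s_0\in\C$. If $\psi$ satisfies \eqref{abs}, then $\psi$ or $\overline\psi$ is an $L$-isomorphism. If it satisfies \eqref{val}, then $\psi$ is one.
\end{proposition}

\begin{proof}
Let $\mathbb F_q$ be the constant field of $\K$, and write $L(\chi,s)=Z_\chi(q^{-s})$. For a root of unity $u$, let $\omega_u$ be the constant character $\fa\mapsto u^{\deg\fa}$. Then $Z_{\chi\omega_u}(T)=Z_\chi(uT)$. By Weil's theorem, there is a polynomial $P_\chi$, with $P_\chi(0)=1$ and all zeros on $|T|=q^{-1/2}$, such that
\[
Z_\chi=P_\chi\ \text{ if $\chi$ is not constant},\qquad Z_\chi=\frac{P_\chi}{(1-uT)(1-quT)}\ \text{ if }\chi=\omega_u .
\]
Put $t=q^{-s_0}$ and $\Phi_\chi(z)=Z_\chi(tz)Z_{\bar\chi}(\bar t/z)$. This rational function equals $|Z_\chi(tz)|^2$ on the unit circle. Its zeros and poles are symmetric under $z\mapsto1/\bar z$. We only consider those in $\C^*$.

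Let $s$ be whichever of $s_0$ and $1-\bar s_0$ has real part $\geq\frac12$. If $\chi$ is not constant, then $\Phi_\chi$ has no poles. If $\chi=\omega_u$, then it has exactly one pole of largest modulus, namely $\bar uq^s$. This pole cannot cancel, because the zeros of the numerators have modulus at most $q^{\re s-1/2}$.

It follows that, given $q$ and $s_0$, the function $\Phi_\chi$ determines $Z_\chi$. Indeed, the largest pole, or its absence, gives the denominator. We then know $P_\chi(tz)P_{\bar\chi}(\bar t/z)$. Its zeros are those of $P_\chi(tz)$, which lie on $|z|=q^{\re s_0-1/2}$, together with their mirror images. This determines $P_\chi$; if $\re s_0=\frac12$, one halves the multiplicities.

Use the same notation for $\Lf$, with constant field $\mathbb F_{q'}$ and trivial character $1'$. Choose a prime $\ell\nmid qq'$. By Lemma~\ref{type}, there is $\kappa\in\Z_\ell^*$ with $(\omega_\zeta)'=\omega_{\zeta^\kappa}$ for all $\zeta\in\mu_{\ell^\infty}$. Applying \eqref{abs} to $\chi\omega_\zeta$ gives
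\begin{equation}\label{phi}
\Phi_\chi(\zeta)=\Phi_{\chi'}(\zeta^\kappa)\quad\text{for all but finitely many }\zeta\in\mu_{\ell^\infty}.
\end{equation}
Take $\chi=1$. If $\kappa\notin\Q$, the characters $\zeta\mapsto\zeta^{i+\kappa j}$ ($i,j\in\Z$) of $\mu_{\ell^\infty}$ are distinct. Clear denominators in \eqref{phi} and use orthogonality on $\mu_{\ell^m}$ as $m\to\infty$. This gives $\Phi_1(x)=\Phi_{1'}(y)$ in independent variables, which is absurd since $\Phi_1$ has a pole. So $\kappa=b/c$ with integers $b$ and $c>0$, and $\Phi_1(z^c)=\Phi_{1'}(z^b)$. Counting the poles of largest modulus gives $c=|b|$, so $\kappa=\pm1$. Comparing their moduli gives $q=q'$.

If $\kappa=1$, then $\Phi_\chi=\Phi_{\chi'}$ for all $\chi$, and $\psi$ is an $L$-isomorphism. If $\kappa=-1$, the largest poles in $\Phi_1(z)=\Phi_{1'}(1/z)$ are $q^s$ and $\overline{q^s}$, so $t$ is real. Then $\Phi_\chi(z)=\Phi_{\chi'}(1/z)=\Phi_{\overline{\chi'}}(z)$, and $\overline\psi$ is an $L$-isomorphism. In this case \eqref{val} would give $Z_\chi(tz)=Z_{\bar\chi}(t/z)$. That fails when $Z_\chi$ is a polynomial of positive degree, as it is for $\chi$ of large conductor.
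\end{proof}

\section{The number field case: an auxiliary result}\label{aux}

Let $\K$ be a number field of degree $n$. We show that $\log|L^*(\chi\omega,s)|$, as a function of $\omega\in D_\K$, has the Fourier series suggested by the Euler product, even where that product does not converge absolutely. In $\ell^1(\Gamma_\K)$ and $\ell^2(\Gamma_\K)$, we regard $\Gamma_\K$ as a discrete set. For $c\in\ell^1(\Gamma_\K)$, put $\hat c(\omega)=\sum_\gamma c(\gamma)\omega(\gamma)$.

\begin{definition}
Functions $F_j$ on $D_\K$ tend to $F$ \emph{in density} if, for every $\eps>0$, the upper density of $\{|F_j-F|>\eps\}$ tends to $0$. We say that $F$ has \emph{spectrum} $c\in\ell^2(\Gamma_\K)$ if there are $c_j\in\ell^1(\Gamma_\K)$ with $c_j\to c$ in $\ell^2$ and $\hat c_j\to F$ in density.
\end{definition}

Spectra are compatible with linear combinations, and do not change if $F$ is altered on a set of upper density zero. Call an odd ideal \emph{$y$-smooth} if its prime factors have norm at most $y$.

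\begin{lemma}\label{spec}\mbox{}
\begin{enumerate}
\item[(a)] For $c\in\ell^1(\Gamma_\K)$, the averages of $\hat c(\omega)\overline{\omega(\gamma)}$ and $|\hat c(\omega)|^2$ over $D_\K[2^m]$ tend to $c(\gamma)$ and $\|c\|_2^2$ as $m\to\infty$.
\item[(b)] A function has at most one spectrum.
\item[(c)] Let $u$ be a function on odd ideals with $u(\fa)\ll N\fa^{-\tau}$ for some $\tau>\frac12$. Put $c(\gamma)=\sum_{[\fa]=\gamma}u(\fa)$, and define $c_y$ by keeping only the $y$-smooth $\fa$. Then $c_y\in\ell^1(\Gamma_\K)$, and $c_y\to c$ in $\ell^2(\Gamma_\K)$ as $y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from orthogonality and dominated convergence, as $\bigcap_m\Gamma_\K^{2^m}=1$. For (b), suppose that $c_j\to c$ in $\ell^2$ and $\hat c_j\to0$ in density. Let $\delta_j$ be the upper density of $\{|\hat c_j|>\eps\}$. By (a) and Cauchy--Schwarz, $|c_j(\gamma)|\le\eps+\|c_j\|_2\,\delta_j^{1/2}$. Hence $c=0$.

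For (c), the sum of $N\fa^{-\tau}$ over the $y$-smooth ideals is a finite Euler product. By Lemma~\ref{tower}(a),
\[
\|c-c_y\|_2^2\le\sum_{v>y}\Big(\sum_{N\fa=v}|u(\fa)|\Big)^2 .
\]
This tends to $0$, since there are $O(v^\eps)$ ideals of norm $v$.
\end{proof}

Fix an admissible point $s$ with $\sigma=\re s>\frac12$. With $\fp$ running over the odd primes, put
\begin{gather*}
E_y(\chi)=\prod_{N\fp\le y}(1-\chi(\fp)N\fp^{-s})^{-1},\\
b_\chi(\gamma)=\sum_{\substack{\fp,\ k\ge1\\ [\fp]^k=\gamma}}\frac{\chi(\fp)^k}{k\,N\fp^{ks}},\qquad c_\chi(\gamma)=b_\chi(\gamma)+\overline{b_\chi(\gamma^{-1})}.
\end{gather*}

\begin{proposition}\label{approx}
Let $\chi\in X_\K$. Then $L(\chi\omega,s)$ is finite and non-zero for almost all $\omega$, and $L^*(\chi\omega,s)/E_y(\chi\omega)\to1$ in density as $y\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{tower}(c), we may discard the $\omega$ for which $\chi\omega$ is unramified at some even prime. For the others, $L(\chi\omega,z)$ is entire, and equals $\sum_{\fa\text{ odd}}\chi(\fa)\omega(\fa)N\fa^{-z}$ for $\re z>1$.

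Let $Q=2^m$ and $\omega\in D_\K[Q]$. Implied constants may depend on $\K$, $\chi$, $s$ and a small $\eps>0$. By Lemma~\ref{tower}(b), $N\ff_{\chi\omega}\ll Q^n$. Therefore
\[
L(\chi\omega,z)\ll\big(Q(2+|\im z|)\big)^{\theta+\eps}\quad\text{on the line }\re z=\sigma_*.
\]
Here $(\sigma_*,\theta)=(0,\frac n2)$ by the convexity bound \cite[Ch.~5]{IK}, and we take $(\sigma_*,\theta)=(\frac12,0)$ instead under the Lindel\"of hypothesis. Put $\sigma_1=\min(\sigma,1)$. Since $s$ is admissible, there is $A>0$ with
\begin{equation}\label{A}
A(\sigma-\sigma_*)>\theta\qquad\text{and}\qquad2A(1-\sigma_1)<1.
\end{equation}
Let $Y=Q^A$ and $V(x)=\frac1{2\pi i}\int_{\re w=2}x^{-w}e^{w^2}\frac{dw}w$. The function $V$ is bounded, tends to $1$ as $x\to0$, and decays faster than any power as $x\to\infty$. Moving the contour to $\re w=\sigma_*-\sigma$ gives
\[
\sum_{\fa\text{ odd}}\frac{\chi(\fa)\omega(\fa)}{N\fa^{s}}\,V\Big(\frac{N\fa}Y\Big)=L(\chi\omega,s)+O(Y^{\sigma_*-\sigma}Q^{\theta+\eps}).
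\]
Fix $y$ and let $m\to\infty$. The error is $o(1)$ by \eqref{A}, and so is the contribution of $N\fa>Y^{1+\eps}$. The $y$-smooth ideals contribute $E_y(\chi\omega)+o(1)$. All this is uniform in $\omega$. Thus
\[
L(\chi\omega,s)=E_y(\chi\omega)+T(\omega)+o(1),
\]
where $T(\omega)$ is the sum of the remaining terms. These all have $y<N\fa\le Y^{1+\eps}$. By orthogonality and Lemma~\ref{tower}(a), the average of $|T|^2$ over the whole group $D_\K[Q]$ is
\[
\ll\sum_{\substack{y<u\le v\le Y^{1+\eps}\\ v\equiv\pm u\bmod Q}}(uv)^{-\sigma_1+\eps}.
\]
The terms with $u=v$ give $O(y^{1-2\sigma_1+2\eps})$. If $u<v$, then $v\ge Q/2$, and for given $u$ the integer $v$ lies in two classes modulo $Q$. The sum of $v^{-\sigma_1+\eps}$ over these $v$ is $O(Q^{-1}Y^{(1+\eps)(1-\sigma_1+\eps)})$. So the terms with $u<v$ give
\[
O\big(Q^{-1}Y^{2(1+\eps)(1-\sigma_1+\eps)}\big),
\]
which is $o(1)$ by \eqref{A} if $\eps$ is small. By Chebyshev's inequality, $L(\chi\omega,s)-E_y(\chi\omega)\to0$ in density as $y\to\infty$.

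Finally, $2\log|E_y(\chi\omega)|=\hat c_y(\omega)$, where $c_y$ is defined like $c_\chi$ using only the primes of norm at most $y$. By Lemma~\ref{spec}(a) and (c), its limiting mean square is bounded independently of $y$. So the upper density of $\{|E_y(\chi\omega)|<\eps\}$ tends to $0$ with $\eps$, uniformly in $y$. Both assertions follow.
\end{proof}

\begin{corollary}\label{speccor}\mbox{}
\begin{enumerate}
\item[(a)] The function $\omega\mapsto2\log|L^*(\chi\omega,s)|$ has spectrum $c_\chi$.
\item[(b)] Let $\eta\in D_\K$ and let $e$ be a positive integer. Then $\omega\mapsto(L^*(\chi\eta\omega,s)/L^*(\chi\omega,s))^e$ has a spectrum, supported on the symbols of odd ideals. If $\nu_\K(\gamma)$ is a prime number, its value at $\gamma$ is $e(\eta(\gamma)-1)b_\chi(\gamma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from the proposition and Lemma~\ref{spec}(c). For (b), expand the product of the odd Euler factors formally as $\sum u(\fa)\omega(\fa)$. Then $u(\fa)\ll N\fa^{-\sigma+\eps}$, and the $y$-smooth terms add up to $(E_y(\chi\eta\omega)/E_y(\chi\omega))^e$. By Lemma~\ref{spec}, these functions have bounded limiting mean square. Hence, by the proposition, they tend to the given function in density, and Lemma~\ref{spec}(c) gives its spectrum. The last claim holds because ideals of prime norm are prime.
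\end{proof}

\section{From value isomorphism to $L$-isomorphism}\label{off}

Off the critical line, we can work with one coset of $D_\K$ at a time.

\begin{proposition}\label{coset}
Let $s_0$ be admissible for the number fields $\K$ and $\Lf$, with $\re s_0\ne\frac12$. Let $\iota\colon\Gamma_\K\cong\Gamma_\Lf$, and write $\omega'=\omega\circ\iota^{-1}$. Suppose that $\chi\in X_\K$ and $\chi'\in X_\Lf$ satisfy
\begin{equation}\label{coseteq}
|L^*(\chi\omega,s_0)|=|L^*(\chi'\omega',s_0)|\quad\text{for almost all }\omega .
\end{equation}
Then $\nu_\Lf\circ\iota=\nu_\K^{\,\delta}$ for a sign $\delta=\pm1$, and $L(\chi)=L(\chi'^{\,\delta})$. If \eqref{coseteq} holds without absolute values, then $\delta=1$.
\end{proposition}

\begin{proof}
Let $s$ be whichever of $s_0$ and $1-\bar s_0$ has real part $\sigma>\frac12$. It is admissible too.

\emph{Step 1: the spectra agree.} Fix $\eta\in D_\K$, and put
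\[
R(\omega)=\frac{L^*(\chi\eta\omega,s)}{L^*(\chi\omega,s)},\qquad R'(\omega)=\frac{L^*(\chi'\eta'\omega',s)}{L^*(\chi'\omega',s)}.
\]
Then $|R(\omega)|=|R'(\omega)|$ for almost all $\omega$. This is immediate if $s=s_0$. Otherwise it follows from \eqref{FE}, since the factors $B$ cancel by Lemma~\ref{tower}(d). We have $c_{\chi\eta}(\gamma)=\eta(\gamma)c_\chi(\gamma)$. So Corollary~\ref{speccor}(a) and Lemma~\ref{spec}(b) give
\[
(\eta(\gamma)-1)\,c_\chi(\gamma)=(\eta(\gamma)-1)\,c_{\chi'}(\iota\gamma).
\]
As $\eta$ is arbitrary,
\begin{equation}\label{cc}
c_\chi(\gamma)=c_{\chi'}(\iota\gamma)\quad\text{for all }\gamma\ne1 .
\end{equation}

\emph{Step 2: the norms agree.} Let $f(\fp)$ denote the residue degree over $\Q$. If $\nu_\K(\gamma)=p^k$ for an odd prime $p$ and $k\geq1$, then $b_\chi(\gamma^{-1})=0$, and
\begin{equation}\label{cform}
c_\chi(\gamma)=\frac1{k\,p^{ks}}\sum_{\mathfrak r}f(\mathfrak r)\,\chi(\mathfrak r)^{k/f(\mathfrak r)}.
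\end{equation}
The sum is over the primes $\mathfrak r\mid p$ with $f(\mathfrak r)\mid k$ and $[\mathfrak r]^{k/f(\mathfrak r)}=\gamma$.

Let $J=n!\ord(\chi)\ord(\chi')$, where $n$ is the larger of the two degrees. Take $\fp\nmid2\ff_\chi$, a positive multiple $j$ of $J$, and $\gamma=[\fp]^j$. Each $\chi(\mathfrak r)^{k/f(\mathfrak r)}$ in \eqref{cform} is then $0$ or $1$, and it is $1$ for $\mathfrak r=\fp$. The range of summation does not depend on $j$, because $\Gamma_\K$ is torsion-free. Hence
\begin{equation}\label{decay}
|c_\chi([\fp]^{\pm j})|=C_\fp\, j^{-1}N\fp^{-j\sigma},\quad\text{with $C_\fp>0$ independent of $j$}.
\end{equation}
The same holds for $\chi'$. By \eqref{cc}, $c_{\chi'}(\iota[\fp]^J)\ne0$. So $\iota[\fp]^J=[\fq]^{\pm i}$ for a prime $\fq\nmid2\ff_{\chi'}$ and some $i\ge1$. Apply \eqref{cc} and \eqref{decay} to the $j$-th powers of these elements, and let $j\to\infty$. This gives $N\fp^J=N\fq^i$, and therefore $\nu_\Lf(\iota[\fp])=\nu_\K([\fp])^{\pm1}$.

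The symbols $[\fp]$ are dense in $\Gamma_\K$. So $\Gamma_\K$ is the union of the two closed subgroups on which $\nu_\Lf\circ\iota$ equals $\nu_\K$ and $\nu_\K^{-1}$. A group is not the union of two proper subgroups, so $\nu_\Lf\circ\iota=\nu_\K^{\,\delta}$ for one sign $\delta$.

\emph{Step 3: the $L$-series agree.} Let $M$ be an odd prime power, and sum \eqref{cc} over the $\gamma$ with $\nu_\K(\gamma)=M$. If $\delta=1$, we get $\lambda_\chi(M)=\lambda_{\chi'}(M)$. If $\delta=-1$, we get
\[
\lambda_\chi(M)M^{-s}=\overline{\lambda_{\chi'}(M)}\,M^{-\bar s}.
\]
For $M=p^J$ with $p$ large, both coefficients $\lambda$ are positive, so $p^{J(s-\bar s)}=1$. Using two primes $p$, we see that $s$ is real. For either sign, Lemma~\ref{cheb} now gives $L(\chi)=L(\chi'^{\,\delta})$.

\emph{Step 4: the sign.} Suppose that \eqref{coseteq} holds without absolute values. Choose an odd prime $p$ that splits completely in the extension of $\K$ cut out by $\chi$. Let $\gamma=[\fp]$ for some $\fp\mid p$, so that $b_\chi(\gamma)\neq0$. Choose $\eta$ with $\eta(\gamma)\ne1$, and let $e=2\ord(\eta)$. Then $R(\omega)^e=R'(\omega)^e$ for almost all $\omega$, by \eqref{FE} and Lemma~\ref{tower}(d) if $s\ne s_0$. By Corollary~\ref{speccor}(b), the common spectrum is non-zero at $\gamma$, and so $\iota\gamma=[\fb]$ for an odd ideal $\fb$. Thus $p^\delta=N\fb$ is an integer, and $\delta=1$.
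\end{proof}

\begin{corollary}\label{offcor}
Theorem~\ref{main} holds for number fields if $\re s_0\neq\frac12$.
\end{corollary}

\begin{proof}
Apply the proposition to every $\chi$, with $\iota$ induced by $\psi$. The sign $\delta$ depends only on $\iota$.
\end{proof}

\begin{remark}
One may ask for the same result with the plain values $L(\chi,s_0)\in\C\cup\{\infty\}$. For function fields the proof is unchanged. It is also unchanged for number fields and admissible $s_0\notin\Z_{\le0}$ off the critical line. Indeed, Proposition~\ref{approx} and the functional equation then show that $L(\chi\omega,s_0)=L^*(\chi\omega,s_0)$ for almost all $\omega$.

At a negative integer, all $L$-series of a field with a complex place vanish. Non-isomorphic imaginary quadratic fields with isomorphic abelianized Galois groups \cite{On} therefore show that leading coefficients are needed there. For totally real fields, however, the plain values suffice. They are algebraic numbers.
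\end{remark}

\begin{corollary}
Let $\K$ be totally real, $\Lf$ a global field and $k\ge1$ an integer. If some $\psi\colon\Gab_\K\cong\Gab_\Lf$ satisfies $L(\chi,1-k)=L(\chi',1-k)$ for all $\chi$, then $\K\cong\Lf$.
\end{corollary}

\begin{proof}
By Lemma~\ref{type}, $\Lf$ is a number field. Let $\chi_0$ be distinguishing, and let $\vartheta$ denote the character of $\Q(i)/\Q$ and its restrictions. Put $\chi=\chi_0\vartheta^k$. By the functional equation, $L(\chi\omega,1-k)\ne0$ for all $\omega\in D_\K$. So Proposition~\ref{coset} gives $L(\chi)=L(\chi')$. Twisting the induced representations by $\vartheta^k$, we get $L(\chi_0)=L(\chi'\vartheta^k)$.
\end{proof}

\section{Reconstruction of number fields on the critical line}\label{on}

Here we use the arguments of the special values instead of their absolute values. If $\re s_0=\frac12$, the two points in the next proposition coincide, so it completes the proof of Theorem~\ref{main}.

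\begin{proposition}\label{online}
Let $\K$ and $\Lf$ be number fields, and let $s_0\in\C$ be arbitrary. Suppose that $\psi$ satisfies \eqref{val} both at $s_0$ and at $1-\bar s_0$. Then $L(\chi)=L(\chi')$ for all $\chi$ of odd order, and $\K\cong\Lf$.
\end{proposition}

\begin{proof}
Divide \eqref{FE} for $\chi$ by \eqref{FE} for $\bar\chi$, and square. The factors $B$ cancel, and we obtain
\begin{equation}\label{W4}
W(\chi)^4=W(\chi')^4\quad\text{for all }\chi\in X_\K .
\end{equation}

\emph{Step 1: conductors.} Let $\ff_\chi^\circ$ be the odd part of $\ff_\chi$, and let $\iota\colon\Gamma_\K\cong\Gamma_\Lf$ be induced by $\psi$. Fix $\chi$ of order $e$. By \eqref{tw1}, \eqref{tw2} and Lemma~\ref{tower}(c), almost all $\omega$ satisfy
\[
\big(W(\chi\omega)/W(\omega)\big)^e=\omega(\ff_\chi^\circ)^e\prod_{v\nmid2}W_v(\chi)^e .
\]
The same holds over $\Lf$. Put $\gamma=[\ff_\chi^\circ]/\iota^{-1}[\ff^\circ_{\chi'}]$. By \eqref{W4}, $\omega(\gamma^{4e})$ takes one and the same value for almost all $\omega$. Its limiting average is thus non-zero, so $\gamma^{4e}=1$. Hence $\gamma=1$, that is,
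\begin{equation}\label{cond}
\iota[\ff^\circ_\chi]=[\ff^\circ_{\chi'}]\quad\text{for all }\chi\in X_\K.
\end{equation}

\emph{Step 2: inertia groups.} We apply Fourier inversion to \eqref{cond}, as in the proof of MacWilliams' theorem on codes by Ward and Wood \cite{WW}. Let $I^i_\fp$ ($i\ge0$) be the image of $U^i_\fp$ in $\Gab_\K$, let $I_\fp=I_\fp^0$, and let $\Omega_\K=\bigcup_{\fp\text{ odd}}I_\fp$. The set $\Omega_\K$ is closed, since an open subgroup contains all but finitely many $I_\fp$.

Let $H$ be an open subgroup of $\Gab_\K$ and $x\notin H$. The exponent $a_\fp(\chi)$ counts the $i$ with $\chi(I^i_\fp)\ne1$, and $\sum_{\chi(H)=1}\chi(x)=0$. So in $\Gamma_\K\otimes_\Z\C$ we have
\[
\sum_{\chi(H)=1}[\ff_\chi^\circ]\otimes\chi(x)=-\sum_{\fp\text{ odd}}\ \sum_{i\ge0}\ [\fp]\otimes\sum_{\chi(I^i_\fp H)=1}\chi(x).
\]
The innermost sum is a positive integer if $x\in I_\fp^iH$, which happens for finitely many $(\fp,i)$. Otherwise it is zero. So the right side is $-([\fa]\otimes1)$ for an odd ideal $\fa$, which is non-trivial exactly when $x\in\Omega_\K H$. As $\Gamma_\K$ is torsion-free and $[\fa]$ determines $N\fa$, the left side is non-zero exactly when $x\in\Omega_\K H$. By \eqref{cond}, $\psi(\Omega_\K H)=\Omega_\Lf\,\psi(H)$. Intersecting over $H$ gives $\psi(\Omega_\K)=\Omega_\Lf$.

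By the Grunwald--Wang theorem \cite[Ch.~X]{AT}, characters of finite order can be prescribed at finitely many places. If their orders divide an odd prime $r$, the global character can be taken of order dividing $r$. In particular $I_\fp\cong\mathcal O_\fp^*$, and the inertia groups of distinct primes meet trivially.

Let $\fp$ be odd. By Baire's theorem, $\psi(I_\fp)\cap I_\fq$ has finite index in $\psi(I_\fp)$ for some odd $\fq$. An element of infinite order in $\psi(I_\fp)$ lies in some inertia group and has a non-trivial power in $I_\fq$, so it lies in $I_\fq$. Such elements generate $\psi(I_\fp)$, whence $\psi(I_\fp)\subset I_\fq$. By symmetry, there is a bijection $\varphi$ between the odd primes with $\psi(I_\fp)=I_{\varphi(\fp)}$. It preserves norms, because $\mathcal O_\fp^*$ is the product of an infinite pro-$p$ group and a group of order $N\fp-1$ (compare \cite[Proposition~4.1]{CdSLMS}).

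\emph{Step 3: Frobenius elements.} Let $\chi$ have odd order. Let $r$ be a prime that divides neither $\ord(\chi)$ nor any $N\fq(N\fq-1)$ with $\fq\mid2\ff_\chi$ in $\K$ or $\fq\mid2\ff_{\chi'}$ in $\Lf$. Then $r$ is odd, and characters of order $r$ are unramified at these $\fq$ and at infinity.

Suppose that $\beta^r=1$ and that $\beta$ is unramified above $r$. By Step~2, the same holds for $\beta'$. Both conductors are then odd and squarefree, and $\ff_{\beta'}=\varphi(\ff_\beta)$. By \eqref{tw1},
\[
W(\chi\beta)=W(\chi)W(\beta)\chi(\ff_\beta)\beta(\ff_\chi),
\]
and likewise over $\Lf$. Raise this to the power $4r$, which is prime to $\ord(\chi)$, and use \eqref{W4}. We find $\chi(\ff_\beta)=\chi'(\varphi(\ff_\beta))$.

Now let $\fp$ lie above a prime $p\equiv1\pmod r$. Choose such a $\beta$ that ramifies at $\fp$. Choose another, $\beta_1$, that is unramified at $\fp$ and has the same local components as $\beta$ at the other primes dividing $\ff_\beta$. Since $r$ is odd, $\ff_{\beta\beta_1}=\fp\,\ff_{\beta_1}$. It follows that $\chi(\fp)=\chi'(\varphi(\fp))$, and so $\lambda_\chi(p)=\lambda_{\chi'}(p)$. Only finitely many $r$ were excluded, so this holds for a set of primes $p$ of density one. Lemma~\ref{cheb} gives $L(\chi)=L(\chi')$. Taking $\chi$ distinguishing, we get $\K\cong\Lf$.
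\end{proof}

\section{Reconstruction of number fields from finitely many values}\label{finsec}

To the left of the critical strip, a special value bounds the conductor. This allows a compactness argument.

\begin{theorem}\label{finite}
Let $\K$ be a number field and $s_0$ a negative integer. Then $\K$ has a character $\xi$, of order $k$ say, with the following property. If $\xi'$ is a character of a number field $\Lf$ with $\xi'^{\,k}=1$ and
\[
|L^*(\xi^j,s_0)|=|L^*(\xi'^{\,j},s_0)|\quad\text{for }0\le j<k,
\]
then $\Lf\cong\K$.
\end{theorem}

The proof uses two known results.

\begin{lemma}\label{cited}\mbox{}
\begin{enumerate}
\item[(a)] For a negative integer $s_0$, only finitely many number fields $\Lf$ have $|\zeta_\Lf^*(s_0)|$ below a given bound.
\item[(b)] Let $\Lf$ be a number field and $\pi\colon\Gab_\Lf\to\Z_2^*$ a homomorphism with $\pi(\Frob_\fq)\in\Q$ for all but finitely many $\fq$. Then there is an integer $w$ with $\pi(\Frob_\fq)^2=N\fq^w$ for all but finitely many $\fq$.
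\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Northcott property of Pazuki and Pengo \cite{PP}. For (b), Henniart \cite{He} deduced from a transcendence theorem of Waldschmidt that rational semisimple abelian $\ell$-adic representations are locally algebraic. So $\pi$ comes from an algebraic Hecke character, and we take for $w$ its weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Identify $\Z_2^*/\{\pm1\}$ with $1+4\Z_2$, so that an odd integer stands for its multiple by $\pm1$ in this group. Let $\Lambda\cong\Z_2$ be the image of $\nu_\K$, and let $C\subset D_\K$ be its character group. Let $\chi_0$ be distinguishing. The groups $H_m=\langle\chi_0\rangle\times C[2^m]$ are cyclic.

Let $S_m$ be the set of pairs consisting of a number field $\Lf\not\cong\K$, from a fixed set of representatives, and a homomorphism $H_m\to X_\Lf$ that preserves $|L^*(\cdot,s_0)|$. This set is finite. Indeed, the trivial character leaves finitely many $\Lf$, by Lemma~\ref{cited}(a). For fixed $\Lf$, \eqref{FE} and the Euler product give $|L^*(\alpha,s_0)|\gg N\ff_\alpha^{1/2-s_0}$ for all $\alpha\in X_\Lf$, so the conductors of the images are bounded.

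If some $S_m$ is empty, a generator $\xi$ of $H_m$ has the required property. Otherwise $\varprojlim S_m$ is non-empty. Then there are a field $\Lf\not\cong\K$ and a homomorphism $\chi\mapsto\chi'$ from $\langle\chi_0\rangle\times C$ to $X_\Lf$ that preserves $|L^*(\cdot,s_0)|$. On $C$ it has the form $\omega\mapsto\omega\circ\pi$, for a homomorphism $\pi\colon\Gab_\Lf\to\Lambda$.

If $\pi$ ramifies at $\fq$, then $\fq$ is even and every $\pi(I^i_\fq)$ is open in $\Lambda$. So $a_\fq(\omega')\to\infty$ with the order of $\omega$. Fix $\chi\in\{1,\chi_0\}$ and $\eta\in C$, and put $s=1-s_0\geq2$. For all but finitely many $\omega\in C$, the characters $\chi'\omega'$ and $\chi'\eta'\omega'$ ramify at all these $\fq$ and have the same conductor. The analogous statement holds over $\K$. So \eqref{FE} gives
\[
|L(\chi\eta\omega,s)/L(\chi\omega,s)|=|L(\chi'\eta'\omega',s)/L(\chi'\omega',s)|.
\]
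The logarithms of both sides are absolutely convergent series in the functions $\omega\mapsto\omega(\gamma)$, $\gamma\in\Lambda$. Averaging over $C[2^m]$ as $m\to\infty$, we may compare coefficients, as in the proof of \eqref{cc}. This gives
\begin{equation}\label{bb}
b(\gamma)+\overline{b(\gamma^{-1})}=b'(\gamma)+\overline{b'(\gamma^{-1})}\qquad(1\ne\gamma\in\Lambda),
\end{equation}
where
\[
b(\gamma)=\sum_{N\fp^i=\gamma}\frac{\chi(\fp)^i}{i\,N\fp^{is}},\qquad b'(\gamma)=\sum_{\pi(\Frob_\fq)^i=\gamma}\frac{\chi'(\fq)^i}{i\,N\fq^{is}}.
\]
Here $i$ runs over the positive integers, $\fp$ over the odd primes of $\K$, and $\fq$ over the primes of $\Lf$ where $\pi$ is unramified.

Take $\chi=1$. All terms are then positive, so \eqref{bb} shows that every $\pi(\Frob_\fq)$ is rational. Apply Lemma~\ref{cited}(b). A prime of degree one shows that $w$ is even. Since $1+4\Z_2$ is torsion-free, $\pi=\nu_\Lf^{w/2}$. If the odd prime $p$ splits completely in $\K$, then $b(p)>0$. By \eqref{bb}, $p^{\pm1}$ is a power of some $\pi(\Frob_\fq)$, which forces $w/2=\pm1$. As $s_0$ is real, we may replace $\chi\mapsto\chi'$ by its complex conjugate, and so assume that $\pi=\nu_\Lf$.

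Now take $\chi=\chi_0$. Then \eqref{bb} says that $\lambda_{\chi_0}(p)=\lambda_{\chi_0'}(p)$ for all odd primes $p\in\Lambda$. For odd $p\notin\Lambda$, both sides vanish. By Lemma~\ref{cheb}, $L(\chi_0)=L(\chi_0')$. This contradicts $\Lf\not\cong\K$.
\end{proof}

\section{Comparison of the methods of proof}

For function fields, $L(\chi\omega_\zeta,s_0)$ is a rational function of $\zeta$, and so the position of $s_0$ is irrelevant. For number fields, averaging takes the place of rationality. The group $D_\K[Q]$ may have only $Q$ elements, while their conductors have norm about $Q^n$. This is why we do not prove Theorem~\ref{main} unconditionally in the range
\[
\tfrac1{n+1}\le\re s_0\le\tfrac n{n+1},\qquad\re s_0\ne\tfrac12 .
\]
Extending Proposition~\ref{approx} to this range would in particular show that almost all $L(\chi\omega,s_0)$ are non-zero, which we cannot prove for fields of large degree. Two unconditional statements remain there. The two points $s_0$ and $1-\bar s_0$ together always suffice, by Proposition~\ref{online}. Also, (i) $\Rightarrow$ (ii) can fail for at most countably many $s_0$, since outside a countable set no $L$-series has a zero or pole and no two distinct ones take the same value. This last argument says nothing about any given point.

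On the critical line, the proof for number fields uses only root numbers. These cannot be read off from an absolute value or from a value that vanishes. We do not know whether the numbers $|L^*(\chi,\frac12)|$, or the plain central values $L(\chi,\frac12)$, suffice for number fields, as they do for function fields.

\end{document}
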